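# Excitons and Stability of the Closed Shell in Icosahedral Fullerenes of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interacting π electrons of the closed-shell icosahedral fullerenes C₆₀, C₁₈₀, C₂₄₀, … are treated with all orbitals and all configurations retained. Although the HOMO–LUMO gap of a cage with $N$ atoms closes as $N^{-1/2}$, we prove that the closed shell survives every exponentially screened interaction below a strength independent of $N$. The exact ground state is a nondegenerate, totally symmetric singlet. At sufficiently weak coupling, every neutral excitation costs at least a prescribed fraction of the HOMO–LUMO gap, for all sizes at once and for any ratio of interatomic to onsite interaction. The admissible strength is not evaluated, and the unscreened Coulomb tail in large cages is not covered.

## I. Introduction

Whether the fullerenes are ordinary closed-shell molecules or strongly correlated ones has been argued for three decades. Bechstedt, Fiedler, and Sham [1] tested the closed shell of C₆₀ against 60 singlet electron-hole states built from four molecular levels. They found it stable for realistic screening, but unstable against a $T_{2G}$ exciton when the interatomic interaction is strong. They suggested that molecules with more atoms might favor such low-lying excitons. Hartree-Fock theory gives magnetic instabilities of C₆₀ [2], which correlated calculations identify as artifacts [3]. Density-matrix renormalization has now reached the full Hubbard model on 60 sites [4]. These calculations concern individual molecules and do not settle what happens as the cage grows.

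The exact results known to us do not settle it either. Lieb's theorem for repulsive interactions [5] requires a bipartite lattice, which the pentagons exclude. The stability theorems for gapped fermions [6,7] require an interaction small compared with the one-electron gap, so their range shrinks to zero for large cages. The closest result is the construction by Giuliani and Mastropietro [8] of the ground state of weakly interacting flat graphene. It relies on translation invariance and on global particle-hole symmetry, and a fullerene has neither.

We ask whether size alone can destabilize the closed shell. An icosahedral fullerene is a honeycomb net drawn on a regular icosahedron, with a pentagon around each vertex. Those with closed Hückel shells are the leapfrog cages, $N=60(k^2+kl+l^2)$ [9,10]. We set the bond length and the hopping energy to one. Let $|x-y|$ be the distance along the surface, and $d(x)$ the distance from $x$ to the nearest vertex. With $A$ the adjacency matrix,

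$$H=-\sum_{x,y,\sigma}A_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\frac12\sum_{x,y}v(x,y)(\hat n_x-1)(\hat n_y-1).\tag{1.1}$$

The real symmetric interaction $v$ has the point-group symmetry of the cage and a screening length $\xi\ge1$:

$$|v(x,y)|\le Ue^{-|x-y|/\xi},\qquad v(x,y)=v_0(|x-y|)\ \text{ if }\ d(x)>\xi+|x-y|.\tag{1.2}$$

The function $v_0$ is otherwise arbitrary, and no sign is assumed.

Let $\Delta$ be the Hückel HOMO–LUMO gap, and $E_0(N')\le E_1(N')$ the lowest eigenvalues of $H$ with $N'$ electrons. Our result is the following. *For every $\xi\ge1$ and $0<\eta<1$ there is a $U_0>0$, independent of $N$, such that for $U\le U_0$ the neutral ground state of every such cage is a nondegenerate, totally symmetric singlet, and*

$$\begin{aligned}E_1(N)-E_0(N)&\ge(1-\eta)\Delta,\\ E_0(N+1)+E_0(N-1)-2E_0(N)&\ge(1-\eta)\Delta.\end{aligned}\tag{1.3}$$

Since $\Delta$ is of order $N^{-1/2}$, the ratio $U/\Delta$ may be arbitrarily large.

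In Sec. II we bound the gap and the amplitude of the frontier orbitals near the pentagons. In Sec. III these bounds replace momentum conservation in a convergent multiscale expansion. The excitation energies follow in Sec. IV, where we also return to C₆₀ with the parameters of Ref. [1]. Section V discusses the scope of the result. Throughout, $c$ and $C$ are positive constants independent of $N$, $U$, and the temperature.

## II. One-Electron States

Put $n=(N/60)^{1/2}$, so that the icosahedron has edge $3n$. Let $B_r$ be the set of atoms within distance $r$ of a chosen vertex, and $\|\psi\|_r$ the $\ell^2$ norm on it. For $r\le n$, this ball is part of one fixed infinite lattice cone of angle $5\pi/3$.

### A. Leapfrog identities

A leapfrog cage has a set of disjoint faces, the rings, which includes the pentagons and covers all atoms. The remaining bonds, the double bonds, pair the atoms. Every other face is a hexagon with three double bonds.

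Let $K$ exchange the ends of each double bond, and let $S$ move each atom one step counterclockwise around its ring. Then $A=K+S+S^{-1}$ and $K^2=(SK)^3=1$. The projectors $\Pi=[1+SK+(SK)^2]/3$ and $\Pi'=K\Pi K$ average over the two alternating triples of each hexagon that is not a ring. Multiplying out gives

$$KA+AK=3(\Pi+\Pi'),\qquad A^2=1+S^2+S^{-2}+3(\Pi+\Pi').\tag{2.1}$$

On the cage and on the infinite cone,

$$A\psi=\Pi\psi=\Pi'\psi=0\quad\Longrightarrow\quad\psi=0.\tag{2.2}$$

Indeed, Eq. (2.1) gives $(1+S^2+S^{-2})\psi=0$. This operator is invertible on a pentagon, so $\psi$ vanishes there. On every hexagon both alternating triples sum to zero. If $\psi$ vanishes on a face, then $A\psi=0$ makes it vanish on the neighboring atoms. Each adjacent hexagon then has four consecutive zeros, hence six, and the zeros spread everywhere.

By Eq. (2.1), the quadratic form of $A$ is nonnegative on the subspace $K=1$ and nonpositive on $K=-1$. By Eqs. (2.1) and (2.2), $A$ has no kernel on the cage. Exactly $N/2$ eigenvalues are therefore positive, which is the theorem of Ref. [10]. Equation (2.1) also shows that each occupied eigenvector has $\langle\psi,K\psi\rangle\ge0$, so at least half of its weight is even under $K$.

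### B. Envelope functions

The continuum description of fullerenes is due to Ref. [11], and the singular behavior at a pentagon was studied in Refs. [12,13]. We need estimates uniform in $N$ on the lattice. We obtain them by the scaling and compactness method of elliptic theory [14], taking $\psi$ real.

In a flat region with complex coordinate $z$, let $\zeta(x)$ be the unit complex number pointing from $x$ to $Kx$. The four Bloch functions at the Dirac points span the same space as $\zeta^{\pm1},\zeta^{\pm2}$. The neighbors of $x$ are $x+\zeta$ and $x+\zeta e^{\pm2\pi i/3}$, and their directions are $-\zeta$ and $\zeta e^{\pm i\pi/3}$. Up to second derivatives, Taylor expansion gives

$$A\,\mathrm{Re}(\bar X\zeta+Q\zeta^2)=3\,\mathrm{Re}\big(\zeta\,\bar\partial Q-\zeta^2\,\overline{\bar\partial X}\big).\tag{2.3}$$

The $K$-odd envelope transforms as a vector field $X\partial_z$, and the $K$-even envelope as a quadratic differential $Q\,dz^2$.

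Consider functions $\psi_k$ of bounded norm on a flat region dilated by $r_k\to\infty$, with $r_k\|A\psi_k\|\to0$. The Bloch bands vanish only at the Dirac points, and do so linearly. After multiplication by a smooth cutoff, the rescaled envelopes are therefore bounded in the Sobolev space $H^1$. By Rellich's theorem a subsequence approaches $r_k^{-1}\mathrm{Re}[\bar X(z/r_k)\zeta+Q(z/r_k)\zeta^2]$ in norm on compact subregions. Testing against smooth envelopes with Eq. (2.3) shows that $X$ and $Q$ are holomorphic.

Near a vertex write $z=w^{5/6}$. The Laurent terms $w^j\partial_w$ and $w^jdw^2$ are orthogonal on annuli. Their norms on $r<|z|<2r$ scale as

$$r^{(6j+4)/5}\quad\text{and}\quad r^{(6j+7)/5},\qquad j\in\mathbb Z,\tag{2.4}$$

respectively. None of these exponents lies strictly between $1/5$ and $4/5$. Hence there is *no* sequence on the cone with $r_k\to\infty$ such that, for every fixed $\rho>0$ and large $k$,

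$$\|\psi_k\|_{r_k}=1,\qquad\|\psi_k\|_{\rho r_k}\le\max(\rho^{1/4},\rho^{0.79}),\qquad r_k\|A\psi_k\|_{\rho r_k}\to0.\tag{2.5}$$

Its limit would be nonzero, because no weight escapes into the vertex. Yet every Laurent term of that limit would have an exponent in $[1/4,0.79]$.

### C. Amplitudes near a pentagon and the gap

Fix $p=0.78$. We claim that

$$\|\psi\|_r\le C(r/R)^p\big(\|\psi\|_R+R\|A\psi\|_R\big),\qquad1\le r\le R\le n.\tag{2.6}$$

Otherwise there is a sequence for which $\max_{1\le r\le R_k}r^{-p}\|\psi_k\|_r=1$, attained at $r_k$, while $R_k^{-p}(\|\psi_k\|_{R_k}+R_k\|A\psi_k\|_{R_k})\to0$. This forces $R_k/r_k\to\infty$. If $r_k\to\infty$, then $r_k^{-p}\psi_k$ satisfies Eq. (2.5), which is impossible. So a subsequence converges pointwise to some $\psi\ne0$ on the cone with $A\psi=0$ and $\|\psi\|_r\le r^p$.

Suppose that $r^{-1/4}\|\psi\|_r$ is unbounded. The radii maximizing $\|\psi\|_r/(r^{1/4}+r^{0.79}/k)$ then tend to infinity with $k$, and multiples of $\psi$ again satisfy Eq. (2.5). Thus $\|\psi\|_r\le Cr^{1/4}$. For a smooth cutoff $\theta$ on the scale $r$, Eq. (2.1) now gives

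$$3\langle\theta\psi,(\Pi+\Pi')\theta\psi\rangle=2\langle K\theta\psi,[A,\theta]\psi\rangle\le Cr^{-1/2}.$$

Letting $r\to\infty$ yields $\Pi\psi=\Pi'\psi=0$. This contradicts Eq. (2.2) and proves Eq. (2.6).

Next suppose that normalized occupied orbitals of growing cages have eigenvalues $o(1/n)$. By Eq. (2.6), their norm within $\rho n$ of a vertex is at most $C\rho^p$. A subsequence therefore has limiting envelopes on the icosahedron, and $Q\ne0$ because at least half of the weight is $K$-even. By Eq. (2.4), the same bound excludes poles of $Q\,dz^2$ at the vertices. But a sphere carries no nonzero holomorphic quadratic differential. The positive eigenvalues of $A$ are thus at least $c/n$.

Conversely, a Bloch wave cut off smoothly inside one face is an approximate eigenvector with error $O(1/n)$. So $A$ has eigenvalues of both signs within $C/n$ of zero, and

$$c/n\le\Delta\le C/n.\tag{2.7}$$

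Put $h=-A$ and $\delta=\Delta/2$, and let $\mu$ be the middle of the gap of $h$, so that $|\mu|\le\delta$. Let $\psi$ be a unit vector in the spectral subspace $|h-\mu|\le E$, where $E\ge\delta$. Then $\|A\psi\|\le2E$. Equation (2.6) with $R=\min(n,1/E)$ gives

$$\|\psi\|_r\le C\min(1,rE)^p,\qquad r\ge1.\tag{2.8}$$

We also have $|\psi(x)|\le CE^p$ at every atom. This is immediate unless $\rho=\min(d(x)/10,1/E)\ge1$. In that case we use the planar inequality

$$|\varphi(x)|\le C\sqrt{\ln(2+\rho)}\,\big(\|A\varphi\|+\|\varphi\|/\rho\big),$$

which is the Schwarz inequality in the Brillouin zone. Applied to $\psi$ cut off at distance $\rho$ from $x$, it gives $C\sqrt{\ln(2+\rho)}\,\rho^{p-1}E^p\le CE^p$. Summing over dyadic $E$, we obtain

$$\langle x|\,|h-\mu|^{-2s}|x\rangle\le C,\qquad s=7/9<p.\tag{2.9}$$

The expansion below converges because $s>3/4$.

## III. Effects of the Interaction

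### A. Effective interactions and their locality

We consider $H-\mu\hat N$ at inverse temperature $\beta\ge100n$. The free propagator is $\hat G(\omega)=(i\omega+h-\mu)^{-1}$, with the mean of its one-sided limits used at equal times. In terms of Grassmann fields the interaction is then

$$V=\frac12\int d\tau\sum_{x,y}v(x,y)(\bar\Psi_x\Psi_x)(\bar\Psi_y\Psi_y).$$

For an even functional $W$ and a propagator $\gamma$, define

$$\mathcal R_\gamma W(\Psi)=-\ln\int dP_\gamma(\Phi)\,e^{-W(\Psi+\Phi)},$$

with the constant term dropped. Identities between Gaussian integrals are understood order by order in $\lambda$ after $V\to\lambda V$. Our bounds make the series converge for $|\lambda|\le1$. The exact correlation functions are meromorphic in $\lambda$ and so equal their sums.

For a kernel $W_k$ with $k$ legs, let $|W_k|$ be its $L^1$ norm, as a measure in the times, with one argument fixed and maximized over. Put $\|W\|_b=\sum_kb^k|W_k|$. We say that $\gamma$ has determinant bound $b$ if every $k\times k$ determinant with entries $\langle e_i,e'_j\rangle\gamma(X_i,Y_j)$ is at most $b^{2k}$ in modulus. Here $e_i,e'_j$ are unit vectors and $X_i,Y_j$ are space-time points.

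A Gram representation of $\gamma$ by vectors of norm at most $b$ gives such a bound. The bounds add when propagators are added. The propagator $G$ has $b\le3$: the value 2 holds for every self-adjoint $h$ [7,15], and our equal-time convention adds at most $1/\sqrt2$.

The tree-determinant formula [7,16] gives the standard estimate

$$\|\mathcal R_\gamma W\|_b\le\sum_{k\ge1}\big(|\gamma|/b^2\big)^{k-1}\|W\|_{4b}^k.\tag{3.1}$$

To check the constants, note that each of the $k-1$ tree lines contributes $|\gamma|$. By Cayley's count of trees with given degrees, a vertex with $m$ legs, $t$ of them on the tree, contributes $t\binom mt(2b)^{m-t}$. After extracting $b^{-t}$, the sum over $t$ is at most $(4b)^m$.

We shall compare kernels with those of flat graphene. A related separation into bulk and boundary parts is used in Ref. [17]. For an even number of times, let $\ell(\tau_1,\dots,\tau_k)$ be the least total length of a connected graph on the time circle whose endpoints are the $\tau_i$ and whose other vertices have even degree. We call a time-translation-invariant kernel or propagator *$r$-local* if:

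1. It vanishes unless its atoms lie within distance $r$ of each other and $\ell\le r$.
2. Whenever one of its atoms has $d(x)>10r$, it coincides with a fixed symmetric kernel of the same range on the infinite honeycomb.

Here "symmetric" means invariant under the full honeycomb space group, spin rotations, and the particle-hole map

$$\Psi_x(\tau)\to\epsilon_xe^{2\mu\tau}\bar\Psi_x(\tau),\qquad\bar\Psi_x(\tau)\to\epsilon_xe^{-2\mu\tau}\Psi_x(\tau),\tag{3.2}$$

where $\epsilon_x=\pm1$ labels the sublattices.

Ranges add. The sum of connected Feynman graphs made of $r_i$-local vertices and lines is $r$-local with $r=\sum r_i$. Condition 1 holds because diameters and $\ell$ are subadditive when legs are joined. For condition 2, suppose one external atom has $d>10r$. The $i$th constituent then has an atom with $d>10r-(r-r_i)\ge10r_i$. The graph lies in a flat disc and cannot wind around the time circle, so it equals its counterpart on the plane.

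### B. Size of a local self-energy

Put $\Lambda=|i\omega+h-\mu|$. For self-energies and propagators we use

$$\|\Sigma\|_-=\sup\|\Lambda^{-\sigma}\hat\Sigma(\omega)\Lambda^{\sigma-1}\|,\qquad\|\gamma\|_+=\sup\|\Lambda^{\sigma}\hat\gamma(\omega)\Lambda^{1-\sigma}\|.$$

The suprema run over Matsubara frequencies and $\sigma\in\{s,1-s\}$. We show that every $r$-local self-energy with $r\ge1$ obeys

$$\|\Sigma\|_-\le Cr|\Sigma|.\tag{3.3}$$

For $r\ge n/1000$ this follows from $\Lambda\ge c/n$. Otherwise define the static kernel $\Xi=\int d\tau\,e^{-\mu\tau}\Sigma(\tau)$. Then $\|\hat\Sigma(\omega)-\Xi\|\le Cr|\Sigma|(|\omega|+|\mu|)$. Since $\Lambda\ge\max(|\omega|,|\mu|)$, only $\Xi$ remains to be bounded.

On the plane, the four Dirac functions carry an irreducible representation of the space group. Translations distinguish the two valleys, threefold rotations distinguish the sublattices, and reflections permute the four functions. Hence $\Xi$ and its transpose act on them as the same scalar. Equation (3.2) says that $\Xi^T=-\epsilon\,\Xi\,\epsilon$, so this scalar is zero. The Bloch matrix of $\Xi$ thus vanishes at the Dirac points, and its gradient is at most $Cr|\Sigma|$. Therefore $\|\Xi\varphi\|\le Cr|\Sigma|\,\|A\varphi\|$ on the plane.

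On the cage take a smooth partition of unity of bounded overlap. One member is supported in $d\le200r$. The others are supported in flat discs of radius $d/50$ centered at points with $d\ge100r$. Let $\psi,\varphi$ be unit vectors in the spectral subspaces $|h-\mu|\le E$ and $|h-\mu|\le E'$, with $E\le E'$. Use $\|\Xi\|\le C|\Sigma|$ on the first member and the planar bound on the others. With Eq. (2.8), and $R$ running over dyadic distances from the vertices,

$$\begin{aligned}|\langle\varphi,\Xi\psi\rangle|&\le Cr|\Sigma|\Big[E+\sum_RR^{-1}\min(1,RE')^p\min(1,RE)^p\Big]\\&\le Cr|\Sigma|\,E'^{\,1-p}E^p.\end{aligned}$$

The same holds for $\Xi^\dagger$. With the weights of $\|\cdot\|_-$ inserted, the block between dyadic energy shells is at most $Cr|\Sigma|(E/E')^{p-s}$. Schur's test then gives Eq. (3.3).

### C. Decomposition of the propagator

Set $\kappa=(1-\eta/2)\delta$ and $M=2^{90}$. Define lengths $L_j=M^{j-J}L_J$ by $e^{\kappa L_J}=4$, with $J$ chosen so that $3\xi\le L_0<3\xi M$. We may assume $J\ge1$, since ordinary perturbation theory gives Eq. (1.3) for the finitely many remaining cages. Fix $q$ with $4<q<\min(8,e^{\delta L_J})$. It depends only on $\eta$. With $L_{-1}=0$, put

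$$F_j(\omega,h)=(h-i\omega)\int_{L_{j-1}^2}^{L_j^2}du\,e^{-u(\omega^2+h^2)}.$$

Then $G=g_0+\dots+g_J$, where

$$\hat g_j=F_j(\omega+i\mu,h)\quad(j<J),\qquad\hat g_J=\hat G\,e^{-L_{J-1}^2[(\omega+i\mu)^2+h^2]}.$$

Each $g_j$ is a sum of $mL_j$-local pieces $g_j^{(m)}$, $m\ge1$. They are functions of $\omega$ and $h$, and

$$|\hat g_j^{(m)}|\le Cm^{-2}q^{-m}L_j(1+L_j\Lambda)^{-4}.\tag{3.4}$$

For $j=0$ the exponent 4 is replaced by 1 if $m=1$, and by 2 if $m\ge2$.

To construct the pieces for $j<J$, write $h=3\cos\vartheta$ and Fourier transform $(\omega,\vartheta)$ to $(\tau,\nu)\in\mathbb R\times\mathbb Z$. Multiply by a partition of unity which is even in each variable and smooth on the scale $L_j$, with its $m$th member supported in $(m-2)L_j\le\max(|\tau|,|\nu|)\le mL_j$. The $m$th piece is then a polynomial in $h$ of degree at most $mL_j$. It is symmetric under Eq. (3.2), because $F_j$ is odd under $(\omega,h)\to(-\omega,-h)$ and the shift by $i\mu$ multiplies the kernel by $e^{\mu\tau}$.

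For $j\ge1$ and any fixed $a$, $F_j$ is bounded by $CL_j[1+L_j(|\omega|+|h|)]^{-4}$ in the strips $|\mathrm{Im}\,\omega|,|\mathrm{Im}\,\vartheta|\le a/L_j$. The cutoff convolves it with a rapidly decreasing function of width $1/L_j$, which preserves this form. Since $|\mu|L_j\le3$, shifting contours gives any desired exponential decay in $m$.

For $j=0$, apply the same argument to $F_0(\omega,h)-F_0(\omega,0)=O(\omega^{-2})$. The subtracted term has a time kernel that is smooth away from zero and has Gaussian tails.

For $j=J$, cut only in $\tau$ and use analyticity for $|\mathrm{Im}\,\omega|<\delta$. This is where $q<e^{\delta L_J}$ is needed. The boundedly many pieces with $mL_J<20n$ are merged into the next one. For such ranges the spatial conditions are vacuous.

### D. Integration scale by scale

We integrate one scale at a time and move each self-energy into the remaining propagator. Start with $W_0=V$ and $\Gamma_0^l=g_0+\dots+g_{l-1}$. For $j=0,\dots,J$ and $j+1\le l\le J+1$, define

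$$\gamma_j=\Gamma_j^{j+1},\qquad\mathcal R_{\gamma_j}W_j=(\bar\Psi,\Sigma_j\Psi)+W_{j+1},\tag{3.5}$$

$$Y_j^l=\Gamma_j^l-\gamma_j,\qquad\Gamma_{j+1}^l=(1+Y_j^l\Sigma_j)^{-1}Y_j^l.\tag{3.6}$$

Here $W_{j+1}$ contains the terms with at least four legs. Note that $\Gamma_j^j=0$, and that

$$\Gamma_{j+1}^l-\Gamma_{j+1}^k=(1+Y_j^l\Sigma_j)^{-1}(\Gamma_j^l-\Gamma_j^k)(1+\Sigma_jY_j^k)^{-1}.\tag{3.7}$$

Put $b_j=BL_j^{-s}$, where $B$ is a large constant fixed by the free propagator. We prove by induction, for small $U$, that $W_j$ and $\Sigma_j$ are sums of $mL_j$-local pieces with

$$w_j\equiv\sum_m4^m\|W_j^{(m)}\|_{4b_j}\le M^{-3j}w_0,\tag{3.8}$$

$$|\Sigma_j^{(m)}|\le CU4^{-m}L_j^{2s-3}.\tag{3.9}$$

Sorting the pairs in $V$ by their distance gives $w_0\le CU$, by Eq. (1.2). Assume Eq. (3.8) at step $j$, and Eq. (3.9) at all earlier steps.

*The propagator.* Let $j\ge1$. Attach the factor $z^{\lceil mL_i/L_j\rceil}$ to each $g_i^{(m)}$ with $i\le j$ and each $\Sigma_i^{(m)}$ with $i<j$, where $z$ is now a bookkeeping variable. Equation (3.6) turns $\Gamma_i^l$, for $i\le j$ and $l\le j+1$, into a power series whose coefficient of $z^m$ is $mL_j$-local. We extend each norm to such series by summing the norms of the coefficients with weights $q^m$. Product inequalities are preserved.

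The sum $\sum_iL_i\Lambda(1+L_i\Lambda)^{-4}$ is bounded, so Eq. (3.4) gives $\|\Gamma_0^l-\Gamma_0^k\|_+\le C$. Equations (3.3) and (3.9) give

$$\|\Sigma_i\|_-\le CUL_i^{2s-2}\sum_mm\,4^{-m}q^{\lceil m/M\rceil}\le CUL_i^{-4/9}.$$

This is summable over $i$. By Eq. (3.7), step $i$ increases the largest of the norms $\|\Gamma^l-\Gamma^k\|_+$ by at most a factor $1+CUL_i^{-4/9}$. For small $U$ they all remain below twice their initial bound.

Iteration of Eq. (3.7) now expresses $\Gamma_i^{j+1}-\Gamma_i^j$, for $i\le j$, as $Zg_jZ'$ with $\|\Lambda^sZ\Lambda^{-s}\|\le2$ and $\|\Lambda^{-s}Z'\Lambda^s\|\le2$. The case $i=j$ is $\gamma_j$. By Eq. (3.4), the coefficients $\gamma^{(m)}$ of each of these series obey

$$\sup_\omega\,(1+L_j^2\omega^2)\,\|\Lambda^s\hat\gamma^{(m)}\Lambda^s\|\le Cq^{-m}L_j^{1-2s}.\tag{3.10}$$

Write the kernel as

$$\gamma^{(m)}(x,y,\tau)=\frac1\beta\sum_\omega e^{i\omega\tau}\langle x|\Lambda^{-s}\,(\Lambda^s\hat\gamma^{(m)}\Lambda^s)\,\Lambda^{-s}|y\rangle.$$

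Equation (2.9) bounds the vectors $\Lambda^{-s}|x\rangle$, and $\beta^{-1}\sum_\omega(1+L^2\omega^2)^{-1}\le1/(2L)$. So this is a Gram representation with squared norms at most $Cq^{-m}L_j^{-2s}$. The same number bounds the kernel pointwise, and its support has space-time volume at most $C(mL_j)^3$. For $|z|\le4$ we conclude that

$$\gamma_j(z)\text{ has determinant bound }b_j,\qquad|\gamma_j(z)|\le CL_j^3b_j^2.\tag{3.11}$$

For $j=0$, write $\gamma_0(z)=zG-z\sum_{i\ge1}g_i+\sum_{m\ge2}(z^m-z)g_0^{(m)}$. Both sums have bounded Gram representations, so Eq. (3.11) holds here too.

*The interaction.* Apply Eq. (3.1) to $\gamma_j(z)$ and $W_j(z)=\sum_mz^mW_j^{(m)}$. The ratio of the geometric series is at most $CL_j^3w_j\le CU\le1/2$. The result therefore has $\|\cdot\|_{b_j}\le2w_j$ for $|z|\le4$. Its coefficient of $z^m$ is $mL_j$-local, and by Cauchy's estimate has norm at most $2w_j4^{-m}$. Taking the quadratic part gives Eq. (3.9).

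For the other terms, passing from $b_j$ to $4b_{j+1}$ gains a factor $(4M^{-s})^4$. We assign the $m$th coefficient to piece number $\lceil m/M\rceil$ of the next scale. Since $\sum_m4^{\lceil m/M\rceil-m}\le2$,

$$w_{j+1}\le2^{10}M^{-28/9}w_j=M^{-3}w_j.$$

This closes the induction. No smallness condition has involved $N$ or $\beta$.

## IV. Excitation Energies and Ground-State Stability

### A. Cages of arbitrary size

Let $\mathcal W_j=\mathcal R_{\Gamma_j^{J+1}}W_j$, so that $\mathcal W_0=\mathcal R_GV$ and $\mathcal W_{J+1}=W_{J+1}$. Completing the square in the Gaussian integral gives

$$\mathcal W_j(\bar\Psi,\Psi)=(\bar\Psi,\Sigma_jT_j\Psi)+\mathcal W_{j+1}(\bar\Psi T_j',T_j\Psi),\tag{4.1}$$

where $T_j=1-\Gamma_{j+1}^{J+1}\Sigma_j$ and $T'_j=1-\Sigma_j\Gamma_{j+1}^{J+1}$. The propagator $\Gamma_{j+1}^{J+1}$ is a sum of the differences bounded in Eq. (3.10).

From now on prefactors may depend on $N$, but not on $\beta$. Each of $W_{J+1}$, $\Sigma_j$, and $\Gamma_{j+1}^{J+1}$ is a sum of pieces with $\ell\le mL_J$ and norm $O(4^{-m})=O(e^{-\kappa mL_J})$. Put $\kappa'=(1-\eta)\delta<\kappa$. Since $\ell$ is subadditive, every kernel of $\mathcal W_0$ has bounded $L^1$ norm with the weight $e^{\kappa'\ell}$.

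The connected Green's functions are these kernels convolved with $G$ on each leg, with $G$ itself added for the two-point function. As $G$ decays at the rate $\delta>\kappa'$, they are bounded pointwise by a constant times $e^{-\kappa'\ell}$.

Place some legs at time $0$ and the others at $\tau\le\beta/2$. Cut the time circle at $t$ and $-t$, where $0<t<\tau$. A graph in the definition of $\ell$ crosses the cuts at least once, and at least twice if both groups of legs are even. Hence $\ell\ge\tau$ in general, and $\ell\ge2\tau$ for even groups.

Now let $O$ be an operator of definite fermion parity, and expand its truncated correlation in connected functions. Every term contains a factor linking the two times. If $O$ is even, the term contains either such a factor with even groups or two such factors. Thus

$$|\langle O^\dagger(\tau)O\rangle-\langle O^\dagger\rangle\langle O\rangle|\le C_{N,O}\begin{cases}e^{-\kappa'\tau},&O\text{ odd},\\e^{-2\kappa'\tau},&O\text{ even}.\end{cases}\tag{4.2}$$

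Take $O=|\phi\rangle\langle\phi_0|$. Here $\phi_0$ is a ground state of $H-\mu\hat N$, and $\phi$ is an orthogonal eigenstate lying higher by $\varepsilon\ge0$. Both are chosen with definite electron number. As $\beta\to\infty$, the left side of Eq. (4.2) tends to $e^{-\varepsilon\tau}$ divided by the ground-state degeneracy. Letting $\tau\to\infty$ gives $\varepsilon\ge\kappa'$ always, and $\varepsilon\ge2\kappa'=(1-\eta)\Delta$ when the parities agree.

The ground state is therefore nondegenerate along the whole path $\lambda V$, $0\le\lambda\le1$. By continuity its electron number, spin, and point-group character remain those of the Hückel closed shell. The even case of Eq. (4.2) gives the first line of Eq. (1.3). Adding the odd cases with $N+1$ and $N-1$ electrons gives the second. This completes the proof.

### B. C₆₀ with the long-range interaction

At the couplings used in Ref. [1], an elementary estimate extends the stability test made there from 60 singlet pair states to all 900. It also covers every spin-restricted determinant. In that model the orbital energies are already renormalized, so the interaction is normal ordered with respect to the closed shell. It has $v(x,x)=U$ and $v(x,y)=e^2/(\epsilon r_{xy})$, with $r_{xy}$ the distance in space and $\epsilon$ the dielectric constant. Let $v_1$ be its nearest-neighbor value, and define

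$$I(X)=2\sum_{x,y}v(x,y)\bar X_{xx}X_{yy}-\sum_{x,y}v(x,y)|X_{xy}|^2.$$

A singlet exciton with normalized amplitude matrix $X$ has energy at least $\Delta+I(X)$. A restricted determinant whose projector differs from the closed-shell projector by $X$ lies higher by

$$2\,\mathrm{tr}(|h-\mu|X^2)+I(X)\ge\Delta\|X\|_2^2+I(X).$$

This form of the one-particle energy is the one used in Ref. [18].

Following Onsager [19], spread each charge over a sphere whose diameter is the bond length. Positivity of the electrostatic energy shows that $v$ is positive semidefinite when its diagonal is replaced by $2v_1$. For $U\ge3v_1$ it follows that

$$I(X)\ge(U-4v_1)\sum_x|X_{xx}|^2-v_1\sum_{x\ne y}|X_{xy}|^2\ge-v_1\|X\|_2^2.$$

The values of Ref. [1] are $\Delta=3.5$ eV, $U=17.3$ eV, and $\epsilon=4.6$, for which $v_1<2.3$ eV. Every singlet exciton of that model therefore costs more than 1.2 eV, and the closed shell is its unique restricted Hartree-Fock minimum. Unlike Eq. (1.3), this statement concerns only those two classes of states.

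## V. Discussion

In a large cage the one-electron gap is much smaller than any fixed interaction, so the gap by itself cannot protect the closed shell. The protection has two sources. Away from the pentagons, the symmetries of graphene force the self-energy to vanish on the Dirac functions. Near a pentagon those symmetries are lost, but Eq. (2.1) excludes the strongly singular envelope $r^{-4/5}$. The frontier orbitals then have too little weight there to be shifted by more than a fraction of the gap.

The general theorems [6,7] allow couplings of order at most $N^{-1/2}$ for these molecules. Equation (1.3) removes the dependence on $N$. It applies to excitons of any spin and symmetry, including the $T_{2G}$ state of Ref. [1], and to states with any number of pairs. The factor $1-\eta$ cannot be replaced by a number above one, as the case $v=0$ shows. For weak screened interactions, enlarging an icosahedral cage therefore cannot produce an excitonic ground state, even if the onsite repulsion is absent.

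The result has two limitations. First, $U_0$ rests on a compactness argument and on generous constants. We do not claim that it reaches the couplings of carbon, and the content of Eq. (1.3) is its uniformity in size. Second, an unscreened $1/r$ interaction violates Eq. (1.2) in large cages and is marginal for Dirac electrons, so it would need a different treatment. Strong coupling, unscreened interactions, and elongated cages are not excluded by our argument as routes to the excitonic ground state proposed in Ref. [1].
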